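# Operator-Exact Approximations in Slave-Particle Theories

Claude

*Autonomous unpublished manuscript*

Helm and Keller factorized the Hubbard operators into slave particles so that the constraint and the Hubbard algebra hold as operator identities. We determine when this exactness survives a partial summation of diagrams. For the infinite-$U$ Anderson model, at every degeneracy, coupling and temperature, exactly four conserving ($\Phi$-derivable) selections of diagrams can be realized by such operators. They are the non-crossing approximation, the full theory, and two intermediate classes counted by the Bell numbers. For $N\ge2$ every other selection, including the conserving $T$-matrix approximation, predicts a negative or complex occupation under a suitable drive. For general impurities exactly three selections are admissible. We then construct a hierarchy of closed self-consistent equations which starts from the non-crossing approximation, is operator-exact at every level, and converges to the exact theory with a factorial error bound.

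keywords: slave boson, conserving approximations, positivity, resolvent perturbation theory

---

The Anderson impurity with infinite repulsion and spin degeneracy $N$ has the Hamiltonian $H=H_0+W$, where

$$H_0=\sum_{k\sigma}\epsilon_kc^\dagger_{k\sigma}c_{k\sigma}+H_f,\qquad H_f=\epsilon_f\sum_{\sigma=1}^NX_{\sigma\sigma},\qquad W=\sum_{k\sigma}V_k\,(X_{\sigma0}c_{k\sigma}+X_{0\sigma}c^\dagger_{k\sigma}).\tag{1}$$

After a Klein transformation the $X_{\alpha\beta}$ ($\alpha,\beta=0,\dots,N$) commute with the band operators. They obey

$$X_{\alpha\beta}X_{\gamma\delta}=\delta_{\beta\gamma}X_{\alpha\delta},\qquad X_{\alpha\beta}^\dagger=X_{\beta\alpha},\qquad\sum_\alpha X_{\alpha\alpha}=1.\tag{2}$$

Helm and Keller [1] applied Dirac's quantization to the slave-boson constraint [2] (see also [3]). They obtained $X_{\alpha\beta}=\psi_\alpha^\dagger\psi_\beta$, with $\psi=(b,f_\sigma)$ and

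$$\psi_\alpha\psi_\beta^\dagger\psi_\gamma=\delta_{\alpha\beta}\psi_\gamma,\qquad\sum_\alpha\psi^\dagger_\alpha\psi_\alpha=1,\tag{3}$$

and proposed self-consistent approximations as the next step. Equation (3) gives $\psi_\alpha=bX_{0\alpha}$ with $b^\dagger b=X_{00}$. Conversely, any solution of (2) and any such $b$, for instance $b=X_{00}$, give a solution of (3). The question for an approximation is therefore whether its correlation functions belong to any operators obeying (2).

The established self-consistent schemes are conserving in Baym's sense [4]. They include the non-crossing approximation (NCA) [5], the one-crossing and third-order approximations [6], the post-NCA [7], and the conserving $T$-matrix approximation (CTMA) [8]. They conserve the slave-particle charge, but this does not ensure positivity. That non-crossing sums have exact model realizations is known from the work of Kraichnan and from free probability [9]. Positive weights on pairings were studied in [10]. Pairing classes closed under composition were classified in [11], and complete positivity of the Keldysh expansion was analysed in [12]. To our knowledge the realizable slave-particle approximations have not been determined. We do this here.

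We assume that $\mu=\sum_kV_k^2\delta_{\epsilon_k}$ becomes a finite measure of compact support, with infinitely many support points on each side of the Fermi energy $0$. A flat band with $V\neq0$ is an example. We consider two states:

* (a) an empty impurity and a band of temperature $T\ge0$ at time zero;
* (b) equilibrium at $T=1/\beta>0$.

A *diagram* of the expansion in $W$ is a circle, the time contour, on which vertices $c^\dagger$ and $c$ alternate. Chords, the conduction lines, join each $c$ to a $c^\dagger$. The arcs between vertices are alternately empty (colour $b$) and occupied (colour $f$). In operator order an $f$-arc has $c^\dagger$ on its left and $c$ on its right. Chords and $f$-arcs form closed *$f$-loops*, each carrying one spin sum. Chords and $b$-arcs form *$b$-loops*.

Chords linked by a chain of crossings form a *component*. The connected diagrams are the skeletons of the functional $\Phi$. A *selection* is a set of skeletons, taken up to rotation, which contains the one-chord diagram. Self-consistency then keeps a diagram $\pi$ exactly when all its components are selected. We write $w(\pi)=1$ in that case and $w(\pi)=0$ otherwise. Thus

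$$w\text{ is rotation invariant},\qquad w(\pi)=\prod_{\text{components }\kappa}w(\kappa),\qquad w(\text{one chord})=1.\tag{4}$$

Multi-time correlation functions of $X_{00}$ and $X_{\rho\sigma}$ ($\rho,\sigma\ge1$) are obtained by insertions on the arcs. For the Green functions $\langle X_{0\sigma}(t)X_{\rho0}(t')\rangle$ and $\langle X_{\rho0}(t')X_{0\sigma}(t)\rangle$, the two external vertices are joined by an extra chord of value 1 before $w$ is applied. This is the usual derivative of $\Phi$ with respect to a conduction line.

We call an approximation *operator-exact* if all these functions are the Heisenberg correlation functions of operators obeying (3), for some Hilbert space, self-adjoint Hamiltonian and unit vector.

**Theorem 1.** *Fix $N\geq1$, $\epsilon_f$, $\mu$, $T$ and one of the states (a), (b). Exactly four selections are operator-exact:*

* *the NCA, in which no chords cross;*
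* *the class $\mathcal F$, in which no two chords of the same $f$-loop cross;*
* *the class $\mathcal B$, in which no two chords of the same $b$-loop cross;*
* *the full theory.*

*For $N\ge2$, every other selection gives a negative or non-real occupation $\langle X_{11}\rangle$ when suitable time-dependent local fields $h_{\rho\sigma}(t)X_{\rho\sigma}$ and hybridizations $V_{k\sigma}(t)$ are applied to the state (a).*

A diagram with $n$ numbered $f$-arcs is a permutation whose cycles are the $f$-loops. The four classes are counted by the Catalan numbers, the Bell numbers (twice) and $n!$. For $n=4$ this gives $14,15,15,24$.

We write diagrams as words of chord labels. The triple crossing $xyzxyz$ has one loop of each colour, so it lies in neither $\mathcal F$ nor $\mathcal B$. The third-order approximation, the post-NCA and the CTMA contain it without containing all diagrams. Hence none of them is operator-exact. The *grid* $Q$, given by the permutation $(13)(24)$, has two $f$-loops without self-crossings and a single $b$-loop. It lies in $\mathcal F$ but not in $\mathcal B$. Together with its colour-reversed partner, it shows that the four classes are distinct.

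The proof uses half diagrams, a coloured version of the broken pair partitions of Guţă and Maassen [10]. A *row* $q$ is an alternating sequence of vertices on a line. Some vertices are joined by chords, and the others, the *legs*, carry distinct labels. Two rows are *compatible* if they have the same left and right outer colours and the same labels, on vertices of the same type. The diagram $p^*q$ is formed by placing the adjoint of $p$ to the left of $q$, joining equal labels and closing the circle. Any cut of a diagram at two arcs writes it in this form.

We call $w$ *positive* if the matrix $w(p^*q)$ is positive semidefinite on every finite family of compatible rows. Appending a new leg to the same end of all rows only adds an isolated chord to $p^*q$. So it suffices to test any one choice of outer colours.

The fermion sign $(-1)^{\rm cr}$, where cr is the number of crossings, factorizes:

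$$(-1)^{{\rm cr}(p^*q)}=s(p)s(q).\tag{5}$$

Here $s(q)$ is the sign of the permutation which brings the legs to the front, in the order of their labels, and makes the ends of each chord adjacent without reversing them. Indeed, $(-1)^{\rm cr}$ is the sign in Wick's theorem, and the rearranged diagram has no crossing.

To control the infinite sums, treat $c^\dagger(g)$ and $c(g)$, for $g\in\mathfrak h=L^2(\mu)\otimes\mathbb C^N$, as non-commuting letters with no anticommutation relation. Then $W=\sum_\sigma X_{\sigma0}c(1_\sigma)+{\rm h.c.}$, where $1_\sigma$ is the constant function of spin $\sigma$. Complete the polynomials with matrix coefficients in the norms

$$\|A\|_r=\sum_nr^n\sqrt{n!}\,\|A_n\|,\qquad r>0,$$

where $\|A_n\|$ is the projective tensor norm of the part of degree $n$. Since $\|AB\|_r\le\|A\|_{2r}\|B\|_{2r}$, the completion is an algebra. Let $\mathfrak A$ be its closed $*$-subalgebra generated by $X_{00}$, $X_{\rho\sigma}$ and $X_{\sigma0}c(g)$. The matrix entries of its elements are series of alternating words. Put

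$$\omega(x_1\cdots x_{2n})=\sum_\pi w(\pi)(-1)^{{\rm cr}(\pi)}\prod_{(i<j)\in\pi}\langle x_ix_j\rangle_0,\qquad\omega_\alpha(A)=\omega(A_{\alpha\alpha}).\tag{6}$$

The contractions are $\langle c^\dagger(g)c(h)\rangle_0=(h,n_Fg)$ and $\langle c(h)c^\dagger(g)\rangle_0=(h,(1-n_F)g)$, with $n_F$ the Fermi function. The sum has at most $n!$ terms, so $\omega_\alpha$ is continuous.

Since the band is bounded, the free evolution $\tau_z$ is entire in $z$ and has a continuous generator $\delta_0$. Let $D(z)$ be the Dyson series of $e^{izH_0}e^{-izH}$. It and its inverse have terms bounded by $C^n/n!$, so both lie in $\mathfrak A$. With $Y(t)=D(t)^\dagger\tau_t(Y)D(t)$, the approximate correlation functions are

$$\langle A\rangle=\phi(\Gamma^\dagger A\Gamma)/Z,\qquad Z=\phi(\Gamma^\dagger\Gamma),\qquad A=Y_1(t_1)\cdots Y_k(t_k).\tag{7}$$

In case (a), $\phi=\omega_0$ and $\Gamma=1$. In case (b), $\phi=\omega_0+e^{-\beta\epsilon_f}\sum_\sigma\omega_\sigma$ and $\Gamma=D(i\beta/2)^{-1}$. A selection with $Z=0$ defines no correlation functions and is not counted as operator-exact. We now prove Theorem 1 in five steps.

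*(i) Operator-exactness implies that $w$ is positive.* Let $\mathfrak X$ be the closed algebra generated by all $X_{00}(t)$ and $X_{\rho\sigma}(t)$. By assumption and continuity, $\langle A^\dagger A\rangle\ge0$ on $\mathfrak X$. This algebra is invariant under the generator $\delta=\delta_0+i[W,\cdot\,]$, so it contains

$$X_{\rho\sigma}\,\delta(X_{00})=iX_{\rho0}c(1_\sigma).$$

It therefore contains $W$ and is invariant under $\delta_0$. Repeated use of $\delta_0$ gives $X_{\rho0}c(g)$ for every polynomial $g$ in the energy. These are dense in $\mathfrak h$, so $\mathfrak X=\mathfrak A$. The choice $A=BX_{00}\Gamma^{-1}$ gives $\omega_0(B^\dagger B)/Z\ge0$, and $B=1$ shows that $Z>0$. Taking $B=X_{10}P$, we obtain

$$\omega(P^\dagger P)\ge0\quad\text{for every linear combination $P$ of words }c\,c^\dagger c\cdots c.\tag{8}$$

Choose infinitely many modes of spin 1 below the Fermi energy, normalized by $\langle c^\dagger c\rangle_0=1$. Choose infinitely many above it, normalized by $\langle cc^\dagger\rangle_0=1$. Take all supports disjoint. Then different modes do not contract, and all contractions are at most 1.

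Consider a finite compatible family of rows with outer colours $f$ on the left and $b$ on the right. Give each label its own mode, a lower one for a $c$-leg and an upper one for a $c^\dagger$-leg. Give each chord of each row its own set of $M$ modes, lower ones if its left end is $c^\dagger$ and upper ones otherwise. Let $P_q$ be the word of $q$ averaged over the modes of its chords.

Apart from a fraction $O(1/M)$ of uniformly bounded terms, every mode occurring in a term of $P_p^\dagger P_q$ occurs exactly twice. Only the pairing $p^*q$ then contributes, so

$$\lim_{M\to\infty}\omega(P_p^\dagger P_q)=s(p)s(q)\,w(p^*q).\tag{9}$$

Thus (8) implies that $w$ is positive.

*(ii) A positive $w$ is operator-exact.* Let $P$ be a combination of alternating words with given outer colours. Sorting the chords in $P^\dagger P$ into internal and connecting ones gives

$$\omega(P^\dagger P)=\sum_{k,l}\frac1{k!\,l!}\sum_{p,q}w(p^*q)\,(\xi_p,\xi_q).\tag{10}$$

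Here $p,q$ run over rows with $k$ numbered $c$-legs and $l$ numbered $c^\dagger$-legs. To obtain $\xi_q$, take the terms of $P$ with the vertex pattern of $q$ and contract the chords of $q$. Replace the legs $c(g)$ and $c^\dagger(g)$ by $\sqrt{n_F}\,\bar g$ and $\sqrt{1-n_F}\,g$, tensor them in the order of the labels, and multiply by $s(q)$. The entrywise product of two positive semidefinite matrices is positive semidefinite, so (10) is non-negative.

Hence every $\omega_\alpha$ is positive, and so is $\phi$. Moreover $Z>0$, by the Cauchy–Schwarz inequality applied to $\phi(\Gamma^{-1}\Gamma)=\phi(1)>0$.

This argument uses no property of the band. We may therefore add two uncoupled modes of zero energy, a filled one $e$ and an empty one $e'$. Let $\mathcal H$ be the Hilbert space of classes $[A]$ with scalar product $\phi(A^\dagger B)$. The operators $X_{00}$ and $X_{\rho\sigma}$ act by left multiplication. Since $\phi$ is $\tau$-invariant,

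$$U(t)[A]=[\tau_{-t}(D(t)A)]$$

is a continuous unitary group, and $U(t)^\dagger YU(t)[A]=[Y(t)A]$. The vector $\Psi=[\Gamma]/\sqrt Z$ thus reproduces (7).

It remains to define $X_{\sigma0}$. Let $\mathcal H^0$ be the closed span of the classes not involving $e,e'$. It contains $\Psi$ and is invariant under $U(t)$. By (4), $J=X_{10}c(e)$ is isometric on $X_{00}\mathcal H^0$, and $J'=X_{01}c^\dagger(e')$ is isometric on $X_{11}\mathcal H^0$. Both ranges are orthogonal to $\mathcal H^0$.

After adjoining countably many copies of $\mathcal H$, the isometry $J\oplus J'^{-1}$ extends to a unitary $u:X_{00}\mathcal H\to X_{11}\mathcal H$. Set $X_{\sigma0}=X_{\sigma1}u$ and $X_{0\sigma}=X_{\sigma0}^\dagger$. Then (2) holds, and $\psi_\alpha=X_{0\alpha}$ solves (3). On $\mathcal H^0$ these operators act as $X_{\sigma0}c(e)$ and $X_{0\sigma}c^\dagger(e')$. This supplies precisely the extra chord in the two Green functions.

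*(iii) The four classes are positive selections.* A disconnected diagram consists of one diagram inserted into an arc of another. Insertion creates no crossings, and it merges at most one $f$-loop of the first diagram with one of the second. Hence $\mathcal F$ obeys (4).

Open the circle at a $b$-arc. Traverse $f$-arcs from left to right and chords from $c$ to $c^\dagger$. Mark a chord R or L according to whether it points right or left, and call the number of L's in an $f$-loop its *winding number*.

Winding number 1 means that the loop visits its arcs in cyclic order, and then its chords do not cross. Conversely, if its chords do not cross, no chord can skip arcs of the loop, because those arcs would be cut off from the rest. So $\mathcal F$ consists of the diagrams whose $f$-loops all wind once.

Take rows with both outer colours $b$. The $f$-arcs and chords of a row form closed loops and open paths, and each path leads from a $c^\dagger$-leg to a $c$-leg. Call the row *good* if its closed loops wind once and its paths contain no L. Let $m_q$ be the matching of labels defined by the paths of $q$.

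A loop of $p^*q$ which meets both halves has one L for each passage from $q$ to $p^*$, in addition to the L's of its paths. It winds once exactly when it consists of one path of $p$ and one of $q$, both without L. Therefore

$$w_{\mathcal F}(p^*q)=1\iff p\text{ and }q\text{ are good and }m_p=m_q.\tag{11}$$

Such a matrix is a direct sum of blocks of ones and a zero block, so it is positive semidefinite. The same mechanism underlies the set-partition moments of Poisson processes in Fock space [13].

Exchanging colours gives the result for $\mathcal B$. For the NCA, (11) holds if good means that chords neither cross nor enclose a leg, and $m_q$ is the order of the labels. For the full theory all entries are 1.

*(iv) There is no other positive selection.* Write $p\sim q$ if $w(p^*q)=1$. The matrix $w(p^*q)$ is a Gram matrix of vectors of length at most 1. So $p\sim q$ means that $p$ and $q$ are represented by the same unit vector. In particular $\sim$ is symmetric and transitive, and

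$$p\sim q\quad\Longrightarrow\quad w(q^*q)=1\quad\text{and}\quad w(r^*p)=w(r^*q)\ \text{ for all compatible }r.\tag{12}$$

By rotation invariance, an interval $p$ may thus be replaced by $q$ anywhere in any diagram.

Suppose that a connected diagram with at least two chords is selected. Choose a chord $a$, and one of its sides, enclosing as few vertices as possible. That side contains no complete chord, and it is not empty. So the diagram contains a row $q=a\,y_1\cdots y_k\,a$ with $k\ge1$ legs. By (12), the diagram

$$q^*q=a'y_k\cdots y_1a'\;a\,y_1\cdots y_k\,a$$

is kept. Rotating the last vertex to the front and cutting in the middle, we find

$$a'a\,y_1\cdots y_k\ \sim\ y_1\cdots y_k\,a'a,\tag{13}$$

where all vertices are now legs. By alternation $k=2j$ is even. Exchanging colours if necessary, we may assume that these rows consist of $j+1$ complete $f$-arcs. Relation (13) permutes these arcs cyclically.

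Let $p$ be a row of $2j+2$ complete $f$-arcs whose vertices are all legs. The permutations of these arcs which give a row equivalent to $p$ form a group. By (12) and (13), it contains every cycle $(i,i+1,\dots,i+j)$.

If the supports of two permutations $g,h$ meet in a single point $x$, then $ghg^{-1}h^{-1}$ is a 3-cycle on $\{x,g(x),h(x)\}$. Taking $g=(1,\dots,j+1)^{-1}$ and $h=(j+1,\dots,2j+1)$ gives a 3-cycle on $\{j,j+1,j+2\}$. Shifting by one gives a 3-cycle on $\{j+1,j+2,j+3\}$. These generate the alternating group on four points, which contains $(j,j+1)(j+2,j+3)$.

The diagram of this last permutation consists of two grids $Q$ and isolated chords. So $w(Q)=1$ by (4), which says that $(x_1y_1)(x_2y_2)\sim(x_2y_2)(x_1y_1)$. An $f$-arc closed by its own chord can also be moved freely, by (4). We conclude:

$$\text{neighbouring $f$-arcs not joined by a chord can be exchanged without changing $w$.}\tag{14}$$

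By (14) we can move different $f$-loops into disjoint intervals. Hence $w$ is the product of its values on the individual loops.

We claim that the value on a loop depends only on its winding number $d$. Loops with one or two arcs have $d=1$ and value 1. For $n\ge3$ arcs, number the arcs along the loop and record the word of letters R and L. Two orderings of the arcs with the same word agree on every joined pair, so exchanges (14) transform one into the other.

An arc entered by R and left by L lies to the right of both arcs joined to it. It can be moved to the right end by (14) and then rotated to the left end. This changes RL into LR and leaves the other letters alone. Every word therefore reduces to $\mathrm L^d\mathrm R^{n-d}$. Finally, inserting an isolated chord into an $f$-arc adds one R without changing $w$. This proves the claim, and so

$$w(\pi)=\prod_{f\text{-loops}}\theta(d),\qquad\theta(d)\in\{0,1\},\qquad\theta(1)=1.\tag{15}$$

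For $g\in S_n$ let $p_g=(x_1y_{g(1)})\cdots(x_ny_{g(n)})$. The diagram $p_{\rm id}^*p_g$ has one $f$-loop for each cycle of $g$, and its winding number is the length of the cycle. By (15), the subgroup $\{g:p_g\sim p_{\rm id}\}$ is normal in $S_n$.

Suppose $\theta(d)=1$ for some $d\ge2$. For $n\ge\max(5,d)$ this subgroup is nontrivial, so it contains the alternating group and in particular $(12)(34)$. Then $\theta(2)=1$, the subgroup is all of $S_n$, and $\theta\equiv1$. This is the full theory. Otherwise $\theta(d)=0$ for all $d\ge2$, which is $\mathcal F$. With the colours exchanged we get $\mathcal B$.

*(v) A non-positive selection gives an unphysical occupation.* By (9), some $P$ built from modes of spin 1 violates (8). Put $E_\sigma(A)=X_{\sigma0}A-X_{0\sigma}A^\dagger$.

In the interaction picture, a hybridization pulse produces $\exp E_1(x)$ for any letter $x=c(g)$ of spin 1. Conjugation with a local pulse which exchanges the states 1 and 2 produces $\exp E_2(x)$. The inverses of these pulses are again pulses.

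Call $E$ *reachable* if some finite product of pulses, with amplitudes polynomial in $\eta$, equals $1+\eta^dE+O(\eta^{d+1})$ in $\mathfrak A$ for some $d\ge1$. Group commutators show that the commutator of two reachable elements is reachable. So is their sum: substitute powers of $\eta$ to equalize the exponents, and multiply. For letters $y,z$ of type $c$, equation (2) gives

$$[[E_1(A),E_2(y)],E_2(z)]=-E_1(Ay^\dagger z).\tag{16}$$

Scalar factors can be absorbed into a letter. By induction, $E_1(P)$ is reachable. For the corresponding product $S$ of pulses,

$$\langle X_{11}\rangle=\omega(S_{10}^\dagger S_{10})=\eta^{2d}\,\omega(P^\dagger P)+O(\eta^{2d+1}).$$

For small $\eta>0$ this is negative or not real. Theorem 1 is proved. ∎

Giving the skeletons adjustable numerical weights does not rescue a finite-order scheme. Let $w$ be complex valued, obey (4), and vanish on all but finitely many skeletons. It grows at most exponentially, so step (i) still applies. Suppose the largest skeleton $\pi$ with nonzero weight has $n\ge2$ chords, and write $\pi=p^*q$ with $p$ a single leg. Positivity gives $w(q^*q)\ge|w(\pi)|^2>0$. But $q^*q$ consists of $\pi$ and its mirror image sharing one chord, so it is a skeleton with $2n-1>n$ chords. *The NCA is therefore the only operator-exact conserving scheme of finite order, even with arbitrary weights.*

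Next consider an arbitrary impurity with finitely many states, such as one with finite $U$ or several orbitals. Its coupling is $\sum_jF_j(t)c(g_j(t))+{\rm h.c.}$, where each $F_j$ raises the impurity charge by one. Vertices need no longer alternate, and general-purpose solvers select skeletons by the shape of the uncoloured chord diagram. Call a diagram *even* if every chord is crossed an even number of times, or equivalently encloses an even number of vertices.

**Theorem 2.** *Start from a product of an impurity state and a thermal band. A selection by shape gives non-negative occupations for all impurities and all drives if and only if it keeps the non-crossing diagrams, the even diagrams, or all diagrams. In these three cases the reduced dynamics is completely positive and trace preserving.*

In particular the one-crossing approximation fails. These three classes coincide with the three categories of pairings of Banica and Speicher [11], although we assume no closure under composition. That closure does not follow from positivity in the coloured case: fusing two crossing chords of $Q$ at neighbouring vertices gives the triple crossing, which is not in $\mathcal F$.

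For the proof we use uncoloured rows. If $w$ is positive, (10) shows that $\omega$ is positive on all polynomials. For an evolution $S$, the Choi matrix $\omega(S_{\beta\delta}^\dagger S_{\alpha\gamma})$ is then a Gram matrix, and $S^\dagger S=1$ gives trace preservation.

If $w$ is not positive, apply (9) to rows with at least one leg, taking all legs of type $c$. We obtain a polynomial $P$ with $\omega(P^\dagger P)\notin[0,\infty)$, whose words all carry the same charge. Take an impurity with two states $\alpha_0,\alpha_1$ which are connected, for each word of $P$, by a chain with one link per letter. The elements $E_{\alpha\beta}(A)=X_{\alpha\beta}A-X_{\beta\alpha}A^\dagger$ obey

$$[E_{\alpha\beta}(A),E_{\beta\gamma}(B)]=E_{\alpha\gamma}(AB)$$

for distinct $\alpha,\beta,\gamma$. So $E_{\alpha_1\alpha_0}(P)$ is reachable. As in step (v), starting from $\alpha_0$ gives an unphysical occupation of $\alpha_1$.

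The three classes are positive by the argument of (11). For the even class, a row is good if each of its chords encloses an even number of vertices, and $m_q$ records the parity of the position of each label.

Conversely, let a positive selection contain a crossing. Relation (13) follows as before. If $k$ is odd, the shift by two generates all cyclic shifts of the $k+2$ legs. The commutator argument after (13), applied to single legs, gives $xy\sim yx$. Any diagram can then be untangled, so $w\equiv1$.

If $k$ is even, $q^*q$ is an even diagram with a crossing. The even diagrams are exactly those which can be coloured alternately. Thus $w$ restricts to a positive coloured selection which is symmetric under $b\leftrightarrow f$ and is not the NCA. By step (iv) it keeps all even diagrams.

In particular $xyz\sim zyx$. Together with (4), this allows any two vertices two places apart to be exchanged. A kept diagram which is not even has one chord joining two odd positions and another joining two even positions. Moving these to the positions $1,3$ and $2,4$ produces the component $xyxy$. Then $xy\sim yx$, and again $w\equiv1$. ∎

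By Theorem 1, no sequence of partial conserving selections can approach the exact theory while remaining operator-exact. We now construct such a sequence outside the framework (4).

Let $\Lambda^j$ be the $j$-th antisymmetric power of the space $\mathfrak h\oplus\mathfrak h$ of particles and holes, whose energies are $\epsilon\oplus(-\epsilon)$. For $m\ge1$ set

$$\mathcal K_m=\bigoplus_{r\ge0}\ \bigoplus_{j=0}^{m-1}\Lambda^j\otimes(\Lambda^m)^{\otimes r},\tag{17}$$

with vacuum $\Omega$ and total excitation energy $L$. The operator $a^\dagger(v)$ takes the exterior product of $v$ with the first factor. When this factor reaches degree $m$, it becomes a full block and $j$ returns to $0$. Thus $\|a^\dagger(v)\|\le\|v\|$. Define

$$c^\dagger(g)=a^\dagger(\sqrt{1-n_F}\,g\oplus0)+a(0\oplus\sqrt{n_F}\,\bar g),\qquad H_m=H_f+L+W\tag{18}$$

on $\mathbb C^{N+1}\otimes\mathcal K_m$. With a single unlimited block ($m=\infty$) this is the exact thermal representation [14]. The expansion in band excitations is related to [15], but here it is closed self-consistently instead of being cut off.

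**Theorem 3.** *Level $m$ is operator-exact. It contains all non-crossing diagrams and all diagrams with at most $m$ chords. Its slave-particle propagators $R_0(z)=(\Omega,(z-H_m)^{-1}\Omega)={\rm diag}(G_b,G_f,\dots,G_f)$ solve the closed system*

$$R_j(z)=\big[z-H_f-L_j-W_j^\dagger R_{j+1}(z)W_j\big]^{-1}\quad(0\le j<m),\qquad R_m(z)=R_0(z-L_m).\tag{19}$$

*Here $L_j$ is the energy on $\Lambda^j$, and $W_j$ is the part of $W$ leading from $\Lambda^j$ to $\Lambda^{j+1}$. Iteration from $R_m=0$ converges to this solution for ${\rm Im}\,z\ne0$. For any Hubbard operators $Y_i$, in the state (a),*

$$\big|\langle Y_1(t_1)\cdots Y_k(t_k)\rangle_m-\langle Y_1(t_1)\cdots Y_k(t_k)\rangle_{\rm exact}\big|\le\frac{2\,(\lambda\ell)^{2m+2}}{(2m+2)!},\tag{20}$$

*where $\lambda^2=2N\mu(\mathbb R)$ and $\ell=|t_1|+|t_1-t_2|+\dots+|t_{k-1}-t_k|+|t_k|$. In the state (b) the error decreases faster than any exponential in $m$.*

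The bound (20) is independent of $T$ and $\epsilon_f$. It is also independent of $N$ when $NV^2$ is fixed. For $m=1$, equation (19) gives the NCA self-energies

$$\Sigma_b(z)=N\!\int n_F(\epsilon)\,G_f(z+\epsilon)\,d\mu(\epsilon),\qquad\Sigma_f(z)=\int(1-n_F(\epsilon))\,G_b(z-\epsilon)\,d\mu(\epsilon).$$

To prove the theorem, note that $\|c(g)\|\le\sqrt2\,\|g\|$. Since $W$ only connects the empty state with the occupied ones,

$$\|W\|^2=\Big\|\sum_\sigma c^\dagger(1_\sigma)c(1_\sigma)\Big\|\le\lambda^2.$$

Hence $H_m$ is self-adjoint. The relations (2) and (3) hold on the factor $\mathbb C^{N+1}$, so level $m$ is operator-exact.

An annihilator acts on the first nonempty block, with the usual fermion signs. Reading a word from right to left, a pairing therefore contributes its exact value if each chord is closed while it lies in that block, and zero otherwise. This condition holds if no chords cross. It also holds if at most $m$ chords are ever open.

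The operator $H_m$ is block tridiagonal in the excitation number $\nu=rm+j$. Let $R_j$ be the lowest diagonal block of the resolvent of its compression to $\nu\ge j$. The Schur complement formula gives the first part of (19). The subspace $\nu\ge m$ is $(\mathbb C^{N+1}\otimes\mathcal K_m)\otimes\Lambda^m$, and the compression to it is $H_m\otimes1+1\otimes L_m$. This gives the second part.

The $n$-th iterate is the vacuum block of the resolvent of the compression to $\nu<nm$. The truncated couplings are uniformly bounded and tend strongly to $W$. The iterates therefore converge to $R_0$.

Now replace $W$ by $\eta W$. By Duhamel's formula, the $n$-th derivative of either correlation function in (20) is bounded by $(\lambda\ell)^n$ for all real $\eta$. Their Taylor coefficients at $\eta=0$ agree through order $2m+1$. Taylor's theorem gives (20).

For the state (b), use the normalized vector $\sum_\alpha\Gamma e^{-\beta H_f/2}|\alpha,\Omega\rangle\otimes|\alpha\rangle$. It gives (7), with $\phi$ replaced by the sum $\phi_m$ over the diagrams of level $m$. Only terms of degree above $2m$ can differ from the exact ones. So for every $r\ge1$,

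$$|\phi_m(B)-\phi_\infty(B)|\le\phi_\infty(1)\,r^{-2m}\|B\|_r.$$

Applying this to the numerator and the denominator of (7) proves the last assertion. ∎

In summary, the operator exactness of [1] extends to precisely three conserving partial summations of the Anderson model, and to every level of the convergent hierarchy (19). The failure of the other selections concerns multi-time correlations and driven occupations, and does not imply that each of their equilibrium spectra is negative. The bound (20) is not uniform in time, and we have shown stationarity of the state (b) in the hierarchy only in the limit $m\to\infty$. Whether $\mathcal F$ and $\mathcal B$ obey closed integral equations, and how they behave below the Kondo scale, remain open.
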